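\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}
\newcommand{\bk}{\mathbf k}\newcommand{\ba}{\mathbf a}\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}\newcommand{\lsim}{\lesssim}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\spn}{span}

\title{Multilevel Preconditioning of Simplicial Spectral Element Methods\\ in Linear Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
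\begin{document}
\maketitle

\begin{abstract}
We construct a preconditioner for high-order finite elements on shape-regular simplicial
meshes in any dimension $d\ge2$. Given an optimal preconditioner for linear elements on the
same mesh, the condition numbers are bounded independently of the mesh size and of
arbitrary, ungraded element degrees. Setup, storage and application take a bounded number of
operations per unknown, without any logarithmic factor in the degree. A discrete Poisson
problem with $N$ unknowns is thereby solved to relative accuracy $\varepsilon$ in
$\cO(N\log(1/\varepsilon))$ arithmetic operations. The best degree-robust solver known to us
needs $\cO(p^6)$ operations per tetrahedron; the present one needs $\cO(p^3)$. The result
extends to interior penalty Discontinuous Galerkin methods with a common degree. The main
ingredient is one polynomial frame on the simplex whose sections are stable in both $L_2$ and
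$H^1$ for all degrees, together with a linear-cost transform from this frame to the Dubiner basis.
\end{abstract}

\section{Introduction}

Elements of high and locally varying degree resolve piecewise smooth solutions with few
unknowns, and simplices are the usual choice for meshing complicated domains. Whether few
unknowns also mean little work is decided by the solver. Brix, Campos Pinto, Canuto and Dahmen
\cite{BCCD} call a preconditioner \emph{optimal} if it meets two demands:
\begin{itemize}
\item[(P1)] the condition numbers are bounded independently of the mesh size and the degrees;
\item[(P2)] the work is proportional to the number of unknowns.
\end{itemize}
This paper meets both demands on simplicial meshes. Earlier results fall into two groups.

The first group concerns \emph{tensor product} elements. There the high-order operator is
spectrally equivalent to a low-order operator on the Legendre-Gauss-Lobatto grid \cite{Ca}.
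In \cite{BCCD} this fact is combined with nested dyadic grids and multiwavelets to treat
Discontinuous Galerkin (DG) methods with graded variable degrees. Other fast methods work with
Legendre coefficients, using wavelets \cite{BSS} or alternating directions \cite{KOP}.

The second group concerns \emph{simplices}. Substructuring gives polylogarithmic condition
numbers on triangles \cite{BCMP}. Overlapping Schwarz methods satisfy (P1) \cite{SMPZ}, also for
variable degrees \cite{LZ1,LZ2}, but call for the solution of high-order problems on patches.
Jacobi bases make the stiffness matrix sparse \cite{BS,BP} without making it well conditioned.
Low-order preconditioners on triangles are studied numerically in \cite{CW}, and in \cite{Pa}
by way of larger spaces that contain rational functions. The solver of Brubeck, Farrell, Kirby and
Parker \cite{BFKP} has degree-robust iteration counts and needs $\cO(p^{3(d-1)})$ operations and
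$\cO(p^{2(d-1)})$ storage. These authors point out that no solver on simplices is known to reach
even $\cO(p^{d+1})$ operations with $\cO(p^d)$ storage. Thus (P1) and (P2) together appear to be
open already for a single triangle or tetrahedron.

There are two obstructions. First, in collapsed coordinates the energy is a sum of tensor
products, but the space is not a tensor product: the degree in one variable is a lower bound for the
order of vanishing in the preceding one. A univariate wavelet decomposition does not respect this
constraint in general. Second, the orthogonal basis in one variable depends on the index in the
next. Moving data between indices at distance $2^\ell$ costs $2^\ell$ operations per entry by the usual
recurrences. This cancels the gain from coarsening, so that each of the $\log p$ levels is as
expensive as the finest one.

Two ingredients remove these obstructions. The first is a redundant, \emph{one-sided} wavelet
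system for Jacobi coefficients. Its analysis functionals involve only higher degrees and its
synthesis functions only lower degrees. It therefore respects all degree constraints at once and can
be iterated over the dimension. The second is to regard the change of Jacobi basis as a
\emph{reordering of exponents} in a M\"untz-Legendre system. This splits the change into local
problems and lowers its cost from $2^\ell$ to $(\ell+1)^4$ per entry, so that the sum over the levels
converges. Elements are then coupled by liftings and averages, which we show to have linear cost too.

Several ideas are borrowed. Wavelets in coefficient space occur in \cite{BSS}, tensorized splittings
in \cite{GO}, redundant pyramids in \cite{BA}, and one-sided reproducing formulas in \cite{Ry}.
Conversion between Jacobi-type bases by successive rotations is used in \cite{Sl}. Our lifting is a
weighted variant of that of Mu\~noz-Sola \cite{MS}. The global splitting is the bubble transform of
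Falk and Winther \cite{FW}, with the averages taken over an element of least degree as proposed by Li
and Zheng \cite{LZ1}; a short proof of its stability is included. The passage from DG to conforming
elements follows the pattern of \cite{BCCD}.

All operation counts refer to exact arithmetic. We do not analyze rounding errors and report no
experiments. Variable degrees are treated for conforming elements only.

Sections~\ref{s:model} and~\ref{s:asm} fix the setting. Section~\ref{s:dg} reduces the DG problem to the
conforming one. Section~\ref{s:conf} reduces the latter to the reference simplex and states the
results on the frame. The main result, Theorem~\ref{t:main}, is in Section~\ref{s:comp}.
The remaining sections contain the proofs. We write $A\lsim B$ if $A\le cB$ with $c$ depending only on
$d$ and the shape regularity, and $A\simeq B$ if also $B\lsim A$. The same convention applies to $\cO(\cdot)$.

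\section{Model problem and discretizations}\label{s:model}

Consider $-\Delta u=f$ in a bounded Lipschitz polyhedron $\Omega\subset\R^d$, $d\ge2$, with $u=0$ on
$\partial\Omega$. Let $\cT$ be a conforming shape-regular simplicial mesh with element diameters $h_T$ and
arbitrary degrees $p_T\ge1$. The conforming space and its form are
\[
V=\{u\in H^1_0(\Omega):u|_T\in\PP_{p_T}(T),\ T\in\cT\},\qquad a(u,v)=(\nabla u,\nabla v)_{0,\Omega}.
\]
Let $A:V\to V'$ be the associated operator and $A_1$ its counterpart on the piecewise linear subspace $V_1$.
We put $N=\sum_Tp_T^d$. Counting interior bubbles shows that $N\simeq\dim V+\#\cT$.

A \emph{face} is a subsimplex of dimension $0,\dots,d$, and a \emph{facet} is a face of dimension $d-1$.
The \emph{star} $\Omega_F$ is the union of the elements containing $F$. Since $\Omega$ is Lipschitz,
these elements are connected through facets containing $F$, and every face in $\partial\Omega$ lies in a facet
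in $\partial\Omega$. For each $F$ we fix an element $T_F\supset F$ of least degree $p_F$.
The vertices are $v_i$ and the hat functions $\lambda_i$. We write $i\in F$ if $v_i\in F$, and set
\[
\pi_F=\sum_{i\in F}\lambda_iv_i,\qquad b_F=1-\sum_{i\in F}\lambda_i,\qquad \lambda_J=\prod_{j\in J}\lambda_j .
\]
Within an element, $F_i$ is the facet opposite $v_i$.

When all degrees equal $p$, let $V_\delta$ be the discontinuous space and $A_\delta$ the symmetric interior
penalty operator with penalty $\gamma p^2/h_F$. For $\gamma\ge\gamma_0\simeq1$ one has \cite{ABCM,WH}
\begin{equation}\label{e:dg}
\langle A_\delta v,v\rangle\simeq\|v\|_{DG}^2:=\sum_T\|\nabla v\|_{0,T}^2
+\gamma p^2\sum_{\dim F=d-1}h_F^{-1}\|[v]\|_{0,F}^2 ,
\end{equation}
where $[v]$ is the jump, or the trace if $F\subset\partial\Omega$.

The reference simplex is $\hat T_d=\{1\ge z_1\ge\dots\ge z_d\ge0\}$, with $\lambda_i=z_i-z_{i+1}$, $z_0=1$,
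$z_{d+1}=0$. Collapsed coordinates are defined by $z_j=r_1\cdots r_j$. In these coordinates the measure is
$\prod_jr_j^{d-j}\,dr_j$, and
\[
\PP_p(\hat T_d)=\spn\{r^\ba:p\ge a_1\ge\dots\ge a_d\ge0\}.
\]
Let $P^\alpha_j(r)=P_j^{(0,\alpha)}(2r-1)$ be the Jacobi polynomials. They satisfy $P_j^\alpha(1)=1$ and
$\int_0^1(P_j^\alpha)^2r^\alpha\,dr=(2j+\alpha+1)^{-1}$. The $L_2$-orthogonal Dubiner basis \cite{DX} is
\begin{equation}\label{e:dub}
\varphi_\bk=\prod_{j=1}^dL^{d-j}_{k_{j+1},k_j}(r_j),\qquad L^c_{k,n}(r)=r^kP^{2k+c}_{n-k}(r),\qquad
p\ge k_1\ge\dots\ge k_d\ge k_{d+1}=0 .
\end{equation}
Functions are stored by their Dubiner coefficients on each element, and functionals by their element
contributions. Polynomials on simplices of dimension less than $d$ are stored by monomial coefficients.
We count arithmetic operations and square roots, including those that generate the constants of an algorithm.
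Every map below is a linear straight-line program. Its transpose therefore costs the same, up to a constant
factor and the length of the vectors \cite[Ch.~13]{BCS}.

Let $\partial_{ij}$ be the derivative along $v_i-v_j$, and let
$I_{ij}u(x)=\int_0^{\lambda_i(x)}u(x+s(v_j-v_i))\,ds$.

\begin{proposition}\label{p:calc}
On polynomials of degree at most $p$, each of the following takes $\cO(p^d)$ operations:
\begin{itemize}
\item[(a)] multiplication by $\lambda_i$, exact division by $\lambda_i$, and application of $\partial_{ij}$ or $I_{ij}$;
\item[(b)] taking the trace on a face, and pulling back by a simplicial map from an element to a simplex of lower dimension;
\item[(c)] applying or inverting the $L_2$-Gram operator of $\lambda_J\PP_{p-\#J}(F)$ on a facet $F$.
\end{itemize}
\end{proposition}

The proof is in Section~\ref{s:calc}. Since the mass matrix of \eqref{e:dub} is diagonal, it follows that
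$A$ and $A_\delta$ can be applied in $\cO(N)$ operations.

\section{The auxiliary space method}\label{s:asm}

We use the method in the following standard form; see \cite{Os,Xu}. For symmetric positive definite $C$ and $A$ put
\[
\bar\kappa(CA)=\max\{1,\lambda_{\max}(CA)\}/\min\{1,\lambda_{\min}(CA)\}.
\]
This bounds the condition number, and equals it after scaling $C$.

\begin{proposition}\label{p:asm}
Let $\tilde V_i$ be finite-dimensional spaces with symmetric positive definite operators
$\tilde A_i:\tilde V_i\to\tilde V_i'$, and let $Q_i:\tilde V_i\to V$ be linear. Assume:
\begin{itemize}
\item[\bf ASM1] $a(v,v)\lsim\sum_i\langle\tilde A_iw_i,w_i\rangle$ whenever $v=\sum_iQ_iw_i$;
\item[\bf ASM2] every $v\in V$ has such a representation with $\sum_i\langle\tilde A_iw_i,w_i\rangle\lsim a(v,v)$.
\end{itemize}
If the spectra of all $\tilde C_i\tilde A_i$ lie in $[c_1,c_2]$, then $C=\sum_iQ_i\tilde C_iQ_i^T$ satisfies
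$c_1\lsim\lambda_{\min}(CA)\le\lambda_{\max}(CA)\lsim c_2$.
\end{proposition}

Indeed, $\langle C^{-1}v,v\rangle$ is the minimum of $\sum_i\langle\tilde C_i^{-1}w_i,w_i\rangle$ over all
representations of $v$.

\section{Reduction to a conforming problem}\label{s:dg}

Let $i$ be a vertex of $T$ and $J$ a set of other vertices of $T$. Let $\rho$ be the multiple of
$\prod_{j\ne i}\lambda_j$ with integral one over $F_i$. For $g\in\PP_p(F_i)$ divisible by $\lambda_J$, define
\begin{equation}\label{e:E}
E_{i,J}g(x)=\lambda_J(x)\int_{F_i}\frac g{\lambda_J}\big(\pi_{F_i}(x)+\lambda_i(x)y\big)\,\rho(y)\,dy .
\end{equation}
This polynomial lies in $\PP_p(T)$, equals $g$ on $F_i$, and vanishes on $F_j$ for $j\in J$.

\begin{lemma}\label{l:E}
The operator $E=E_{i,J}$ can be applied in $\cO(p^d)$ operations. On $T=\hat T_d$ it satisfies
\begin{itemize}
\item[(a)] $\|Eg\|_{1,T}\lsim\|w\|_{1,T}$ if $g$ is the trace of a polynomial $w$ that vanishes on $F_j$, $j\in J$;
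\item[(b)] $\|Eg\|_{0,\partial T}\lsim\|g\|_{0,F_i}$ and $\|\nabla Eg\|_{0,T}\lsim p\,\|g\|_{0,F_i}$.
\end{itemize}
\end{lemma}

Number the vertices of each $T$ by $0,\dots,d$. Let $E_{T,i}$ be the lifting \eqref{e:E} with
$J=\{0,\dots,i-1\}$, extended by zero outside $T$. Let $G_{T,i}$ be the $L_2(F_i)$-Gram operator of its domain.

\begin{theorem}\label{t:dg}
Let all degrees equal $p$, let $\gamma\ge\gamma_0$, and let $C$ be a preconditioner for $A$. Then
\begin{equation}\label{e:Cdg}
C_\delta=C+\sum_{T\in\cT}\sum_{i=0}^d\frac{h_T}{\gamma p^2}\,E_{T,i}G_{T,i}^{-1}E_{T,i}^T
\end{equation}
satisfies $\bar\kappa(C_\delta A_\delta)\lsim\bar\kappa(CA)$. The sum can be applied in $\cO(N)$ operations.
\end{theorem}

Both statements are proved in Section~\ref{s:glue}.

\section{The conforming problem}\label{s:conf}

\subsection{The operators $Q_F$}

The degrees are arbitrary again. For each face $F\not\subset\partial\Omega$ we use the auxiliary space
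$\PP_{p_F}(T_F)$, without boundary conditions, and the form
\begin{equation}\label{e:loc}
h_T^{-2}(w,w')_{0,T}+(\nabla w,\nabla w')_{0,T},\qquad T=T_F .
\end{equation}
Given $w$ in this space, run through the vertices $i\in F$ and replace $w$ by $w-E_{i,J}(w|_{F_i})$, where $J$
is the set of vertices already visited. Call the result $Z_Fw$. Then $Z_F$ is a projection onto the polynomials
that vanish on all $F_i$ with $i\in F$. It is bounded for \eqref{e:loc} by Lemma~\ref{l:E}(a).
We define $Q_Fw$ to be zero outside $\Omega_F$, and as follows on $\Omega_F$.
\begin{itemize}
\item If $F$ is an element, then $Q_Fw=Z_Fw$.
\item If $F$ is a facet, then on each adjacent element $Q_Fw$ is the lifting \eqref{e:E} of $(Z_Fw)|_F$, with
$J$ the vertex set of $F$.
\item If $\dim F\le d-2$ and $F^*$ is the face of $T_F$ opposite $F$, then
\begin{equation}\label{e:slice}
Q_Fw(x)=\avg_{y\in F^*}\,(Z_Fw)\big(\pi_F(x)+b_F(x)y\big).
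\end{equation}
\end{itemize}
The function \eqref{e:slice} is a polynomial in $(\lambda_i)_{i\in F}$ that vanishes when one of these variables
does. In all three cases $Q_Fw$ has degree at most $p_F$ and vanishes on the facets not containing $F$. Hence $Q_Fw\in V$.

\begin{theorem}\label{t:conf}
Let $C_1$ be a preconditioner for $A_1$. Let $C_T$ be preconditioners for \eqref{e:loc} on $\PP_{p_T}(T)$ with
$\bar\kappa\lsim1$. Then
\begin{equation}\label{e:C}
C=C_1+\sum_{F\not\subset\partial\Omega}Q_FC_{T_F}Q_F^T
\end{equation}
satisfies $\bar\kappa(CA)\lsim\bar\kappa(C_1A_1)$. Each $Q_F$ can be applied in $\cO(p_F^d)$ operations.
\end{theorem}

The proof is also in Section~\ref{s:glue}.

\subsection{A multilevel frame on the reference simplex}

It remains to find $C_T$. This is the heart of the paper. Nothing in the next theorem depends on a maximal
degree, so the frames for different $p$ are nested.

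\begin{theorem}\label{t:frame}
There are explicit polynomials $\Psi_\Lambda$ on $\hat T_d$, integers $|\Lambda|\ge\deg\Psi_\Lambda$, weights
$\mu_\Lambda\ge0$ and linear functionals $x_\Lambda$ with $\#\{\Lambda:|\Lambda|\le p\}\lsim(p+1)^d$ and the following
properties. For every polynomial $u$,
\begin{gather}
x_\Lambda(u)=0\ \text{ if }|\Lambda|>\deg u,\qquad u=\sum_\Lambda x_\Lambda(u)\Psi_\Lambda,\label{e:F1}\\
\sum_\Lambda x_\Lambda(u)^2\lsim\|u\|_0^2,\qquad\sum_\Lambda\mu_\Lambda x_\Lambda(u)^2\lsim\|\nabla u\|_0^2 .\label{e:F2}
\end{gather}
For every finite sum $u=\sum_\Lambda y_\Lambda\Psi_\Lambda$,
\begin{equation}\label{e:F3}
\|u\|_0^2\lsim\sum_\Lambda y_\Lambda^2,\qquad\|\nabla u\|_0^2\lsim\sum_\Lambda\mu_\Lambda y_\Lambda^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{t:cost}
The map $\mathbf\Psi_p$ that takes $(y_\Lambda)_{|\Lambda|\le p}$ to the Dubiner coefficients of
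$\sum y_\Lambda\Psi_\Lambda$ can be applied in $\cO(p^d)$ operations. Each $\mu_\Lambda$ is computed in $\cO(1)$ operations.
\end{theorem}

The proofs are in Sections~\ref{s:frame} and~\ref{s:cost}. Proposition~\ref{p:asm}, applied with the
one-dimensional spaces spanned by the $\Psi_\Lambda$, gives the following.

\begin{corollary}\label{c:ref}
For every $\sigma>0$, the operator
$\hat C_{p,\sigma}=\mathbf\Psi_p\,\mathrm{diag}\big((\sigma+\mu_\Lambda)^{-1}\big)\mathbf\Psi_p^T$
preconditions the form $\sigma(u,v)_0+(\nabla u,\nabla v)_0$ on $\PP_p(\hat T_d)$ with $\bar\kappa\lsim1$,
uniformly in $p$ and $\sigma$. It costs $\cO(p^d)$ operations.
\end{corollary}

\section{The composite preconditioner}\label{s:comp}

We take $C_T=h_T^{2-d}\hat C_{p_T,1}$ in \eqref{e:C}. Each element lies in fewer than $2^{d+1}$ stars, so
Theorems~\ref{t:dg} and~\ref{t:conf} and Corollary~\ref{c:ref} yield the main result.

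\begin{theorem}\label{t:main}
For every conforming shape-regular simplicial mesh in $\R^d$ and all degrees $p_T\ge1$,
\[
\bar\kappa(CA)\lsim\bar\kappa(C_1A_1).
\]
If all degrees are equal, then also $\bar\kappa(C_\delta A_\delta)\lsim\bar\kappa(C_1A_1)$, uniformly in
$\gamma\ge\gamma_0$. Apart from one call of $C_1$, the operators $A$, $C$, $A_\delta$ and $C_\delta$ are set up and
applied with $\cO(N)$ arithmetic operations and $\cO(N)$ storage.
\end{theorem}

Preconditioners $C_1$ with bounded condition number and cost $\cO(\#\cT)$ are known for uniformly refined meshes
\cite{DK} and for graded bisection meshes \cite{CNX}. On a fixed mesh one can take $A_1^{-1}$. In these cases
(P1) and (P2) hold, and preconditioned conjugate gradients reduce the energy error by a factor $\varepsilon\le1/2$ in
$\cO(N\log(1/\varepsilon))$ operations.

\begin{remark}
By spectral equivalence, $C$ also preconditions problems with a bounded, uniformly elliptic diffusion tensor. If
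the tensor is constant on each element, the stiffness operator still costs $\cO(N)$. The load functional is
regarded as input. Computing it from point values of $f$ is a separate task.
\end{remark}

\section{Proof of Theorem~\ref{t:frame}}\label{s:frame}

\subsection{A one-sided filter bank}

On $\ell_2(\Z)$ let $(Sc)_j=c_{j+1}$, and let $D_\ell$ be multiplication by the indicator of $2^\ell\Z$.
For a function $\sigma$ on the unit circle, $\sigma(S)$ is the corresponding Fourier multiplier. Put
\[
H(z)=\Big(\frac{1+z}2\Big)^4,\qquad\beta_\ell(z)=2^{\ell/2}\prod_{n<\ell}H(z^{2^n}).
\]
Given $M\ge0$, set $g_\ell(z)=H(z)\beta_\ell(z)H(-z^{2^\ell})$ for $\ell<M$ and $g_M=H\beta_M$. Then
$\deg g_\ell\le8\cdot2^\ell$. Given $M_+,M_-\ge0$, let $g_\ell^\pm(z)=g_\ell(\pm z)$ with $M=M_\pm$.

\begin{lemma}\label{l:bank}
There are linear maps $c\mapsto x_\ell^\pm=D_\ell x_\ell^\pm$, $0\le\ell\le M_\pm$, such that
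$c=\sum_{\pm,\ell}g_\ell^\pm(S)x_\ell^\pm$ and $(x_\ell^\pm)_i$ depends only on the $c_j$ with
$i\le j\le i+29\cdot2^\ell$. Let $|s_\pm|\le2$ and
$\sigma(z)=(2^{-M_+}+|1-z|)^{-s_+}(2^{-M_-}+|1+z|)^{-s_-}$. Then, for all $c$ and all $y_\ell^\pm=D_\ell y_\ell^\pm$,
\[
\sum_{\pm,\ell}4^{s_\pm\ell}\|x_\ell^\pm\|^2\lsim\|\sigma(S)c\|^2,\qquad
\Big\|\sigma(S)\sum_{\pm,\ell}g_\ell^\pm(S)y_\ell^\pm\Big\|^2\lsim\sum_{\pm,\ell}4^{s_\pm\ell}\|y_\ell^\pm\|^2 .
\]
\end{lemma}

\begin{proof}
The functions $\gamma_\ell(Z)=\big(2^\ell(1-Z^{2^{-\ell}})/(1-Z)\big)^8$ are analytic and uniformly bounded for
$|Z-1|\le\frac12$. They satisfy $\gamma_0=1$ and $\gamma_\ell(Z)=H(Z)^2\gamma_{\ell+1}(Z^2)$ near $Z=1$. Let $\Gamma_\ell$
be the Taylor polynomial of $\gamma_\ell$ of degree $7$ at $Z=1$. Then
\[
q_\ell(Z)=\big(\Gamma_\ell(Z)-H(Z)^2\Gamma_{\ell+1}(Z^2)\big)/H(-Z)^2
\]
is a polynomial of degree at most $14$ with uniformly bounded coefficients.

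Now write $Z=S^{2^\ell}$ and $\Pi_\ell=\beta_\ell(S)D_\ell\Gamma_\ell(Z)\beta_\ell(S)$, so that $\Pi_0=I$. The operator
$U_\ell=2D_{\ell+1}-D_\ell$ anticommutes with $Z$. Hence $H(Z)U_\ell H(Z)=H(-Z)U_\ell H(-Z)$.
Using $\beta_{\ell+1}(S)=\sqrt2\,H(Z)\beta_\ell(S)$, we obtain
\[
\Pi_\ell-\Pi_{\ell+1}=\beta_\ell(S)H(-Z)\,K_\ell\,H(-Z)\beta_\ell(S),\qquad
K_\ell=D_\ell q_\ell(Z)-U_\ell\Gamma_{\ell+1}(Z^2).
\]
For $\ell=M$ put instead $K_M=D_M\Gamma_M(S^{2^M})$. Telescoping gives
$H(S)^2=\sum_{\ell\le M}g_\ell(S)K_\ell g_\ell(S)$. Moreover $K_\ell=D_\ell K_\ell$ and $\|K_\ell v\|\lsim\|D_\ell v\|$.

By B\'ezout's identity there is a polynomial $R$ of degree at most $7$ with $H(z)^2R(z)+H(-z)^2R(-z)=1$.
Define $x_\ell^+=K_\ell g_\ell(S)R(S)c$, and define $x_\ell^-$ in the same way with $-S$ in place of $S$.
This gives the reconstruction formula and the stated dependence on $c$.

For the estimates put $t=t(z)=2^\ell|1-z|$. The transform of $D_\ell v$ is the mean of $\hat v(\zeta z)$ over the
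$2^\ell$-th roots of unity $\zeta$, and $\sum_\zeta(1+t(\zeta z))^{-2}\lsim1$. By Cauchy-Schwarz,
$\|D_\ell v\|^2\lsim2^{-\ell}\int(1+t)^2|\hat v|^2$. Since $|\beta_\ell|\lsim2^{\ell/2}(1+t)^{-4}$, we have
\[
2^{-\ell}(1+t)^2|g_\ell|^2\lsim|1+z|^8\cdot
\begin{cases}\min\{t,1/t\}^6,&\ell<M,\\(1+t)^{-6},&\ell=M.\end{cases}
\]
Multiply by $4^{s_+\ell}$ and sum the geometric series. The result is at most a constant times
\[
|1+z|^8(2^{-M_+}+|1-z|)^{-2s_+}\lsim\sigma(z)^2 .
\]
Thus $\sum_\ell4^{s_+\ell}\|D_\ell g_\ell^+(S)c\|^2\lsim\|\sigma(S)c\|^2$. The same bound holds for the transposed
filters, and for the sign $-$. This proves the first estimate. The second is dual to the bound for the
transposed filters with exponents $-s_\pm$.
\end{proof}

\subsection{Three norms in terms of Jacobi coefficients}

Fix an integer $\alpha\ge0$. All constants will be independent of $\alpha$. For polynomials $q$ consider
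\[
N_0(q)=\int_0^1q^2r^\alpha\,dr,\qquad N_1(q)=\int_0^1(q')^2r^\alpha\,dr,\qquad N_2(q)=\int_0^1q^2r^{\alpha-2}\,dr,
\]
where $N_2$ is used only for $\alpha\ge2$. The duals of these forms are local. Identify a functional $f$ with the
sequence $f_j=f(P_j^\alpha)$, extended by zero for $j<0$. Let $N_t^*(f)=\sup_qf(q)^2/N_t(q)$, where for $t=1$ we
always assume $f_0=0$. Put
\[
\omega_j=2j+\alpha+1,\qquad\theta_j=\frac{\alpha+1}{j+\alpha+1},\qquad
(\nabla_\pm f)_j=f_j\mp f_{j-1},\qquad[f]^2=\sum_{j\ge0}\omega_jf_j^2 .
\]
Neighbouring values of $\omega$ are comparable, as are those of $\theta$, and $\omega^{-1}\lsim\theta\le1$.

\begin{lemma}\label{l:dual}
One has $N_0^*(f)=[f]^2$ and
\begin{align*}
N_1^*(f)&\simeq[\omega^{-1}j^{-1}f]^2+[\omega^{-1}\theta\nabla_+f]^2+[\omega^{-1}\nabla_+\nabla_-f]^2,\\
N_2^*(f)&\simeq[\theta^2f]^2+[\theta\nabla_-f]^2+[\nabla_-^2f]^2 .
\end{align*}
\end{lemma}

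\begin{proof}
We use two contiguous relations \cite[\S18.9]{DLMF}:
\[
(2j+\beta)P_j^{\beta-1}=(j+\beta)P_j^\beta+jP_{j-1}^\beta\quad(\beta\ge1),\qquad
(P_{j+1}^\alpha-P_j^\alpha)'=(\omega_j+1)P_j^{\alpha+1}.
\]
For $\beta\ge1$ with $|\beta-\alpha|\le1$, define
\[
(\cB_\beta f)_j=\frac{(j+\beta)f_j+jf_{j-1}}{2j+\beta},\qquad\text{that is,}\qquad
2\cB_\beta=\nabla_-+\eta\nabla_+,\quad\eta_j=\frac\beta{2j+\beta}\simeq\theta_j .
\]
By the two relations and orthogonality,
\[
N_2^*(f)\simeq[\cB_{\alpha-1}\cB_\alpha f]^2,\qquad
N_1^*(f)=[\cB_{\alpha+1}\tilde f]^2,\quad\tilde f_j=\frac{f_{j+1}-f_j}{\omega_j+1}.
\]

Let $g=\cB_\beta f$ and $\tau_j=\beta/(j+\beta)\simeq\theta_j$. Then $|f_j|\le(1-\tau_j)|f_{j-1}|+2|g_j|$, so by convexity
\[
f_j^2\le(1-\tau_j)f_{j-1}^2+4\tau_j^{-1}g_j^2 .
\]
Multiply by the nonincreasing weight $\tau_j^{2s}$, $s\in\{0,1\}$, and sum. This gives
$\sum\tau_{j+1}\tau_j^{2s}f_j^2\le4\sum\tau_j^{2s-1}g_j^2$. Since $\beta\simeq\omega_j\theta_j$, we have shown that
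$[\theta^{s+1}f]\lsim[\theta^sg]$. With the second formula for $\cB_\beta$ it follows that
\begin{equation}\label{e:B}
[\theta^s\cB_\beta f]\simeq[\theta^{s+1}f]+[\theta^s\nabla_-f],\qquad s=0,1 .
\end{equation}

For $N_2^*$ take $g=\cB_\alpha f$. By \eqref{e:B},
\[
N_2^*(f)^{1/2}\simeq[\theta g]+[\nabla_-g]\simeq[\theta^2f]+[\theta\nabla_-f]+[\nabla_-g].
\]
Here $2\nabla_-g=\nabla_-^2f+\nabla_-(\eta\nabla_+f)$. Since $|\eta_j-\eta_{j-1}|\lsim\theta_j^2$ for $j\ge1$, the last
term is bounded by $[\theta\nabla_-f]+[\theta^2f]$, up to a constant. This proves the claim for $N_2^*$.

For $N_1^*$, \eqref{e:B} gives $N_1^*(f)^{1/2}\simeq[\theta\tilde f]+[\nabla_-\tilde f]$. Moreover
\[
(\nabla_-\tilde f)_j=\frac{(\nabla_+\nabla_-f)_{j+1}}{\omega_j+1}+\cO(\omega_j^{-1}\theta_j)(\nabla_+f)_j .
\]
Hence $N_1^*(f)$ is equivalent to the sum of the last two terms in the statement. The first term is bounded by the
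third. To see this, note that $(\nabla_+\nabla_-f)_j=f_j-f_{j-2}$, and apply Hardy's inequality with the nonincreasing
weight $\omega_j^{-1}$ to the even and the odd subsequence.
\end{proof}

\subsection{The univariate frame}

Choose $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{b\in\Z}\chi(2^{-b}\,\cdot)=1$ on $(0,\infty)$. For $B=2^8,2^9,\dots$ set
$\chi_B(j)=\chi(j/B)$. The remainder $\chi_0=1-\sum_B\chi_B$ vanishes for $j\ge2^8$. For the block $B$ let
$2^{M_+}=2^{-8}B$, and let $M_-$ be the largest integer with $2^{M_-}\le\min\{2^{-8}B,1/\theta_B\}$. Then
$2^{-M_+}\simeq B^{-1}\lsim\theta_B\simeq2^{-M_-}$.

The frame consists of polynomials $\psi_\nu=\psi_\nu^\alpha$ with a level of degree $|\nu|$ and two weights
$\kappa_\nu,w_\nu$. There are two kinds of elements.
\begin{itemize}
\item For $0\le j<2^8$ take $\psi_\nu=\omega_j^{1/2}P_j^\alpha$, with $|\nu|=j$ and $w_\nu=1$. Put $\kappa_\nu=\omega_j^2$ if
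$j\ge1$, and $\kappa_\nu=0$ if $j=0$.
\item For $\nu=(B,\pm,\ell,i)$ with $\ell\le M_\pm$ and $i\in2^\ell\Z\cap[B/3,2B]$ take
\[
\psi_\nu=\omega_B^{1/2}\sum_j\big(g_\ell^\pm(S)e_i\big)_jP_j^\alpha,\qquad|\nu|=i,\qquad\kappa_\nu=\omega_B^24^\ell,
\]
where $e_i$ is the $i$-th unit sequence. Put $w_\nu=1$ for the sign $+$ and $w_\nu=16^\ell$ for the sign $-$.
Only indices $j\in[B/4,i]$ occur in the sum.
\end{itemize}
There are $\cO(n+1)$ indices with $|\nu|\le n$.

Given $q=\sum c_jP_j^\alpha$, expand $\chi_0c$ in the elements of the first kind, and expand each $\chi_Bc$ by
Lemma~\ref{l:bank}. Since $29\cdot2^\ell\le29B/256$, only positions $i\in[B/3,2B]$ occur. This defines
coefficients $x_\nu(q)$ with $q=\sum x_\nu(q)\psi_\nu$. By one-sidedness, $x_\nu(q)=0$ if $|\nu|>\deg q$.

\begin{lemma}\label{l:1d}
Let $m_\nu=1$, $\kappa_\nu$ or $w_\nu$ for $t=0$, $1$ or $2$, respectively. Then, uniformly in $\alpha$,
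\[
\sum_\nu m_\nu x_\nu(q)^2\lsim N_t(q),\qquad N_t\Big(\sum_\nu y_\nu\psi_\nu\Big)\lsim\sum_\nu m_\nu y_\nu^2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the symbol of Lemma~\ref{l:bank} with $(s_+,s_-)=(0,0)$, $(1,1)$ or $(0,2)$ for $t=0,1,2$. Put
$\sigma_B=\omega_B^{-1/2}\sigma(S)$ for $t=0,2$, and $\sigma_B=\omega_B^{1/2}\sigma(S)$ for $t=1$.

On $[B/8,4B]$ the weights in Lemma~\ref{l:dual} are comparable to their values at $j=B$. Freezing them there gives a
translation invariant form on $\Z$. By Parseval's identity this form is equivalent to $\|\sigma_B^{-1}f\|^2$.
For $t=1$ this uses
\[
B^{-1}+\theta_B|1-z|+|1-z^2|\simeq(B^{-1}+|1-z|)(\theta_B+|1+z|).
\]
Let $\tilde\chi_B(j)=\tilde\chi(j/B)$, where $\tilde\chi\in C_c^\infty(\frac18,4)$ equals one on $[\frac14,2]$. For
$\xi=\chi_B$ or $\xi=\tilde\chi_B$ we have
\begin{align*}
\nabla_\pm(\xi f)_j&=\xi_j(\nabla_\pm f)_j+\cO(B^{-1})f_{j-1},\\
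\nabla_+\nabla_-(\xi f)_j&=\xi_j(\nabla_+\nabla_-f)_j+\cO(B^{-1})f_{j-2},\\
\nabla_-^2(\xi f)_j&=\xi_j(\nabla_-^2f)_j+\cO(B^{-1})(\nabla_-f)_{j-1}+\cO(B^{-2})f_{j-2}.
\end{align*}
Since $B^{-1}\lsim\theta_B$, multiplication by $\xi$ is bounded for the frozen form, and only indices near the
support of $\xi$ contribute. The supports have bounded overlap, so
\[
\sum_B\|\sigma_B^{-1}(\tilde\chi_Bf)\|^2\lsim N_t^*(f),\qquad
N_t^*\Big(\sum_B\chi_Bf^B\Big)\lsim\sum_B\|\sigma_B^{-1}f^B\|^2 .
\]
By duality, for sequences $c^B$ supported in $[B/4,2B]$ and for $q=\sum c_jP_j^\alpha$,
\[
N_t\Big(\sum_{B,j}c^B_jP_j^\alpha\Big)\lsim\sum_B\|\sigma_Bc^B\|^2,\qquad\sum_B\|\sigma_B(\chi_Bc)\|^2\lsim N_t(q).
\]
Lemma~\ref{l:bank} now gives both estimates for the elements of the second kind.

For $j<2^8$ we have $\theta_j\simeq1$. Lemma~\ref{l:dual} and the same duality then give $N_t(\psi_\nu)\lsim m_\nu$
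and $m_\nu c_j^2/\omega_j\lsim N_t(q)$. For $t=1$ and $j=0$ these bounds are trivial. There are only $2^8$ such elements,
so the proof is complete.
\end{proof}

\subsection{Induction on the dimension}

We construct the frame on $\hat T_n$, $0\le n\le d$, with two additional properties. Exactly one index has
$|\Lambda|=0$, and its weight is zero. Moreover, $\mu_\Lambda\gtrsim|\Lambda|^2$ for all $\Lambda$. For $n=0$ the frame is
the constant $1$.

Write the points of $\hat T_n$ as $r(1,y)$ with $y\in\hat T_{n-1}$, and put $c=n-1$. Then
\begin{equation}\label{e:cone}
\|u\|_0^2=\int_0^1\|u(r,\cdot)\|_0^2\,r^c\,dr,\qquad
\|\nabla u\|_0^2\simeq\int_0^1\big(\|\partial_ru\|_0^2+r^{-2}\|\nabla_yu\|_0^2\big)r^c\,dr .
\end{equation}
For an index $\Lambda'$ on $\hat T_{n-1}$ let $k=|\Lambda'|$ and $\alpha=2k+c$. For $\Lambda=(\nu,\Lambda')$ define
\begin{equation}\label{e:rec}
\Psi_\Lambda=r^k\psi_\nu^\alpha(r)\Psi_{\Lambda'}(y),\qquad|\Lambda|=k+|\nu|,\qquad
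\mu_\Lambda=\kappa_\nu+\mu_{\Lambda'}w_\nu .
\end{equation}
This is a polynomial of degree at most $|\Lambda|$ on $\hat T_n$. The count of indices follows by induction.
The additional properties are inherited, because $w_\nu\ge1$ and $\kappa_\nu\gtrsim(k+|\nu|)^2$ for $|\nu|\ge1$.

Let $u=\sum_{a\le p}r^au_a(y)$ with $\deg u_a\le a$. By \eqref{e:F1} on $\hat T_{n-1}$, we have $x_{\Lambda'}(u_a)=0$ for
$a<k$. Therefore
\[
x_{\Lambda'}(u(r,\cdot))=r^kq_{\Lambda'}(r),\qquad\deg q_{\Lambda'}\le p-k .
\]
This is where one-sidedness is needed. Setting $x_\Lambda(u)=x_\nu(q_{\Lambda'})$ gives \eqref{e:F1} on $\hat T_n$.

For $X=r^kq$ we have $\int X^2r^c\,dr=N_0(q)$. Since $X'=r^k(q'+kq/r)$ and $\mu_{\Lambda'}\gtrsim k^2$,
\[
\int_0^1\big((X')^2+\mu_{\Lambda'}r^{-2}X^2\big)r^c\,dr\simeq N_1(q)+\mu_{\Lambda'}N_2(q).
\]
The last term is absent for $k=0$, and $\alpha\ge2$ otherwise. Apply the induction hypothesis to $u(r,\cdot)$ and
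$\partial_ru(r,\cdot)$ in \eqref{e:cone}, and then Lemma~\ref{l:1d} for each $\Lambda'$. The analysis bounds give
\eqref{e:F2} and the synthesis bounds give \eqref{e:F3}.\qed

\section{Proof of Theorem~\ref{t:cost}}\label{s:cost}

\subsection{Reordering M\"untz-Legendre systems}

Fix $c\ge0$. For a list $a_1,a_2,\dots$ of distinct nonnegative integers let $L_i(r)$ be the sum of the residues in $s$ of
\begin{equation}\label{e:ML}
\frac{r^s}{s-a_i}\prod_{l<i}\frac{s+a_l+c+1}{s-a_l}.
\end{equation}
Then $L_i$ is a combination of $r^{a_1},\dots,r^{a_i}$ in which $r^{a_i}$ occurs. The $L_i$ are orthogonal for
$r^c\,dr$, and $L_i(1)=1$ (see \cite{BEZ}, with the exponents shifted by $c/2$). In particular, the list
$k,k+1,\dots$ produces the functions $L^c_{k,n}$ of \eqref{e:dub}.

\begin{lemma}\label{l:swap}
Permuting $m$ consecutive entries of the list changes only the corresponding $m$ basis functions and preserves
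their span. The coefficients can be converted in $\cO(m\log^4(m+1))$ operations.
\end{lemma}

\begin{proof}
By \eqref{e:ML}, the functions outside the window do not change. Number the window by $1,\dots,m$. Up to a common
factor that does not depend on the order, the expressions \eqref{e:ML} in the window are the polynomials
\[
n_i(s)=\prod_{l<i}(s+a_l+c+1)\prod_{l>i}(s-a_l).
\]
Evaluation at the $a_l$ shows that they form a basis of $\PP_{m-1}$. It suffices to convert between such a basis and
the monomials.

Split the window into halves. Then $\sum y_in_i=U_1W_2+W_1U_2$, where $U_1,U_2$ are the analogous sums for the
halves, $W_1=\prod_{\rm first}(s+a_l+c+1)$ and $W_2=\prod_{\rm second}(s-a_l)$. This gives a recursion in one direction.
For the other direction, note that $W_1$ does not vanish at the roots of $W_2$. So $U_2$ is recovered by evaluation
and interpolation at these roots, and then $U_1$ by division. Product trees, multipoint evaluation, interpolation and
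division cost $\cO(m\log^3(m+1))$ operations \cite[Ch.~8--10]{GG}. The recursion has $\cO(\log(m+1))$ levels.
\end{proof}

\subsection{Changing the lower bound}

For $0\le j\le d$ and $0\le k\le p$ put
\[
\cG_j(k)=\spn\{r_1^{a_1}\cdots r_j^{a_j}:p\ge a_1\ge\dots\ge a_j\ge k\},\qquad\cG_0(k)=\R .
\]
These spaces decrease with $k$. By triangularity, each element of $\cG_j(k)$ can be written uniquely as
\[
\sum_{n=k}^pL^{d-j}_{k,n}(r_j)\,u_n,\qquad u_n\in\cG_{j-1}(n).
\]
This recursively defines the \emph{standard basis} of $\cG_j(k)$. For $\cG_d(0)$ it is the Dubiner basis.

\begin{lemma}\label{l:move}
Let $k<k'\le p$ and $s=k'-k$. An element of $\cG_j(k')$ can be converted from the standard basis of $\cG_j(k')$ to
that of $\cG_j(k)$, and back, in $\cO(p^j\log^4(s+1))$ operations.
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=0$ is trivial. Call the exponents $k',\dots,p$ \emph{high} and the exponents
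$k,\dots,k'-1$ \emph{low}. In the variable $r_j$ start from the list $(k',\dots,p,k,\dots,k'-1)$, with zero
coefficients at the low positions. Move the low block to the front by exchanging it successively with groups of at most
$s$ consecutive high exponents. This takes $\cO(p/s)$ exchanges.

Label each position in the current list by the first high exponent at or after it, or by $p$ if there is none.
The coefficient at a position is a linear combination of the coefficients of the powers $r_j^a$ listed at or after
that position. In our element the coefficient of $r_j^a$ is zero for low $a$, and lies in $\cG_{j-1}(a)$ for high $a$.
Hence the coefficient at a position with label $n$ lies in $\cG_{j-1}(n)$. We store it in the standard basis of that space.

One exchange involves at most $2s$ positions. Their labels, before and after, lie in an interval $[n_0,n_0+s]$.
Convert these coefficients to the standard basis of $\cG_{j-1}(n_0)$. Apply Lemma~\ref{l:swap} to each of the
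$\cO(p^{j-1})$ components. Then convert the results to the spaces given by their new labels, in which they are known
to lie. By induction this costs $\cO(sp^{j-1}\log^4(s+1))$ operations.

At the end the $s$ low positions have label $k'$. We convert their coefficients to
$\cG_{j-1}(k),\dots,\cG_{j-1}(k'-1)$ at the cost of one more exchange. Summing gives the claim. The conversion back
runs through the same steps in reverse order.
\end{proof}

\subsection{The synthesis}

We evaluate $\sum_{|\Lambda|\le p}y_\Lambda\Psi_\Lambda$ in stages $j=1,\dots,d$. After stage $j$ it has the form
$\sum u_{\Lambda'}\Psi_{\Lambda'}$, where $\Lambda'$ runs over the indices on $\hat T_{d-j}$ with $|\Lambda'|\le p$, and
$u_{\Lambda'}\in\cG_j(|\Lambda'|)$ is given in the standard basis. By \eqref{e:rec}, stage $j$ must compute
\[
u_{\Lambda'}=\sum_{|\nu|\le p-k}r_j^k\psi_\nu^\alpha(r_j)\,u_{(\nu,\Lambda')},\qquad
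k=|\Lambda'|,\quad\alpha=2k+d-j,\quad u_{(\nu,\Lambda')}\in\cG_{j-1}(k+|\nu|).
\]
Since $r^kP_i^\alpha=L^{d-j}_{k,k+i}$, this is the synthesis of Lemma~\ref{l:bank} for sequences whose $i$-th entry lies in
$\cG_{j-1}(k+i)$. The elements of the first kind and the scaling cost $\cO(p^j)$.

Fix a block $B\le3p$ and a sign, and put $Z_\ell=(\pm S)^{2^\ell}$. The sum $\sum_\ell g_\ell^\pm(S)y_\ell$ equals
$H(\pm S)t_0$, where
\[
t_M=y_M,\qquad t_\ell=H(-Z_\ell)y_\ell+\sqrt2\,H(Z_\ell)t_{\ell+1}\quad(\ell<M).
\]
The sequence $t_\ell$ is supported in $2^\ell\Z\cap[B/4,2B]$. Level $\ell$ therefore consists of $\cO(B2^{-\ell})$ updates.
Each update adds a multiple of an entry at position $i$ to an entry at a position $i'$ with
$0\le i-i'\le4\cdot2^\ell$. By Lemma~\ref{l:move} it costs $\cO(p^{j-1}(\ell+1)^4)$ operations. The cost for one
$\Lambda'$ is thus bounded by a constant times
\[
p^j+p^{j-1}\sum_{B\le3p}B\sum_{\ell\ge0}2^{-\ell}(\ell+1)^4\lsim p^j .
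\]
There are $\cO(p^{d-j})$ indices $\Lambda'$, so each stage costs $\cO(p^d)$. The weights are given by \eqref{e:rec}.\qed

\section{Proof of Proposition~\ref{p:calc}}\label{s:calc}

\paragraph{Facets.} A polynomial in at most $d-1$ variables has $\cO(p^{d-1})$ coefficients, so we may spend $\cO(p)$
operations on each. An affine substitution is a product of boundedly many permutations, scalings, shifts and shears,
each of which stays within this budget. So does the conversion between monomials and a basis of Jacobi products in
collapsed coordinates, done one variable at a time by triangular matrices. Such products include an orthogonal basis
for the weight $\lambda_J^2$ \cite[\S5.3]{DX}. This proves (c).

\paragraph{Banded operators.} The function $\varphi_\bk$ is a nonzero multiple of $r^\bk$ plus monomials $r^\ba$ with
$\ba\le\bk$ componentwise. Hence the $\varphi_\bk$ with $k_l\le n$ span the polynomials of degree at most $n$ in $r_l$.
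Multiplication by $\lambda_i$ raises each such degree by at most one, and it is self-adjoint. The operator
$X_{ij}=\lambda_i\lambda_j\partial_{ij}$ raises each degree by at most two. So does its adjoint
$-X_{ij}+\lambda_i-\lambda_j$; there are no boundary terms because the vector field is tangent to $\partial T$.
Both operators therefore couple $\bk$ only to indices $\bk'$ with $|\bk-\bk'|_\infty\le2$.

By triangularity, each entry is determined by the monomial coefficients of boundedly many basis functions at
exponents within a bounded distance of $\bk$. These coefficients are products of binomial coefficients. So each entry
costs $\cO(1)$ operations, given a table of factorials.

\paragraph{Division.} Order exponents lexicographically. Then $1\prec z_1\prec\dots\prec z_d$, and the leading monomial
of $\lambda_i$ is $z_l=r^\be$ with $l=\min\{i+1,d\}$. Thus $\lambda_i\varphi_\bk$ is a nonzero multiple of
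$\varphi_{\bk+\be}$ plus boundedly many lower basis functions. Back substitution gives, in $\cO(p^d)$ operations,
\begin{equation}\label{e:div}
u=\lambda_iw+\sum_{k_l=k_{l+1}}c_\bk\varphi_\bk .
\end{equation}
This yields exact division, and hence $\partial_{ij}=(\lambda_i\lambda_j)^{-1}X_{ij}$. The traces on $F_i$ of the
$\varphi_\bk$ in \eqref{e:div} form a triangular basis of Jacobi products on $F_i$. So we can compute traces, and we can
compute some extension of the same degree of any polynomial on $F_i$.

\paragraph{Integration and pull-back.} Let $i<j$ and
$\Theta=\lambda_i\partial_{ij}=(z_{i+1}-z_i)\sum_{l=i+1}^j\partial/\partial z_l$. Then
$\Theta z^\bm=m_{i+1}z^\bm$ plus lower monomials. The banded operator $\lambda_j(1+\Theta)=\lambda_j+X_{ij}$ therefore
shifts leading monomials in the same way as $\lambda_j$, with nonzero coefficients. We can thus solve
$(1+\Theta)w=u$ by back substitution, with right-hand side $\lambda_ju$. Since $\partial_{ij}(\lambda_iw)=u$, we have
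$I_{ij}u=\lambda_iw$.

If $G$ is any extension of a polynomial $g$ on $F_i$, then $G-I_{ij}\partial_{ij}G$ is the extension that is constant in
the direction $v_i-v_j$. This is the pull-back under the map that identifies $v_i$ and $v_j$. Every simplicial map to a
simplex of lower dimension factors through such an identification, which proves (b). Finally, $I_{ji}u$ equals
$-I_{ij}u$ plus the extension of $(I_{ij}u)|_{F_j}$ that is constant in the same direction. This completes (a).\qed

\section{Proofs of Theorems~\ref{t:dg} and~\ref{t:conf}}\label{s:glue}

Let $\cM$ be the Hardy-Littlewood maximal operator, which is bounded on $L_2$. It is applied to absolute values,
extended by zero outside the simplex or star under consideration. We also use Hardy's inequality
$\|w/\lambda_j\|_{0,T}\lsim h_T\|\nabla w\|_{0,T}$ for $w$ vanishing on $F_j$. It follows from the univariate inequality
along segments parallel to an edge at $v_j$.

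\subsection{Proof of Lemma~\ref{l:E}}

Write $b=\lambda_i(x)$, $x'=\pi_{F_i}(x)$ and $F_x=x'+bF_i\subset F_i$. Fix $j_0\ne i$, and let $G$ be the extension of
$g/\lambda_J$ that is constant in the direction $v_i-v_{j_0}$. By Cauchy's formula for repeated integrals, the integral
in \eqref{e:E} is a constant multiple of
\[
b^{1-2d}\,I_{ij_0}\prod_{j\ne i,j_0}I_{ij}^2\,G .
\]
The operation count follows from Proposition~\ref{p:calc}.

Extend $\rho$ by zero. Then $Eg(x)=\int K(x,\xi)g(\xi)\,d\xi$ with
\[
K(x,\xi)=b^{1-d}\rho(y)\prod_{j\in J}\frac{\lambda_j(x)}{\lambda_j(\xi)},\qquad\xi=x'+by .
\]
The quotients are at most one. Their $x$-derivatives are $\cO(1/(b\lambda_j(y)))$, and $\rho/\lambda_j$ is bounded.
Hence $|K|\lsim b^{1-d}$ and $|\nabla_xK|\lsim b^{-d}$. The function
\[
\phi(x)=\int K(x,\xi)\,d\xi=\int_{F_i}\rho(y)\prod_{j\in J}\frac{\lambda_j(x)}{\lambda_j(x)+b\lambda_j(y)}\,dy
\]
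satisfies $|\nabla\phi|\lsim\sum_{j\in J}(\lambda_j(x)+b)^{-1}$. For any constant $m$ we conclude that
\begin{equation}\label{e:Ept}
|Eg(x)|\lsim\avg_{F_x}|g|,\qquad
|\nabla Eg(x)|\lsim b^{-1}\avg_{F_x}|g-m|+|m|\sum_{j\in J}\frac1{\lambda_j(x)+b}.
\end{equation}
By Fubini's theorem, $\psi\mapsto\avg_{F_x}|\psi|$ is bounded from $L_2(F_i)$ to $L_2$ of each slice $\{\lambda_i=b\}$,
uniformly in $b$. In particular $\|Eg\|_{0,T}\lsim\|g\|_{0,F_i}$.

For (a), let $m$ be the mean of $w$ over the simplex $x'+bT$. This simplex contains $x$, and
$\lambda_j\le\lambda_j(x)+b$ on it. The trace and Poincar\'e inequalities in $L_1$ turn \eqref{e:Ept} into
$|\nabla Eg|\lsim\cM(\nabla w)+\sum_{j\in J}\cM(w/\lambda_j)$. Hardy's inequality and the trace theorem give (a).

For (b), let $x\in F_l$ with $l\ne i$. Then $F_x$ contains the point $x'+bv_l$, which depends affinely and bijectively
on $x$. So the first bound follows from the maximal inequality on $F_i$. For the second bound take $m=0$ in
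\eqref{e:Ept}. This bounds the $L_2$-norm of $\nabla Eg$ on a slice by $b^{-1}\|g\|_{0,F_i}$. Taking $m=\avg_{F_x}g$
instead, and using the Poincar\'e, Hardy and Markov inequalities on $F_i$, bounds it by
$\|\nabla g\|_{0,F_i}\lsim p^2\|g\|_{0,F_i}$. Finally, $\int_0^1\min\{b^{-2},p^4\}\,db\lsim p^2$.\qed

\subsection{Bubbles}

Let $F$ be a proper face of a mesh simplex $K$, and let $u\in\PP_p(K)$, $p\ge1$, vanish on $\partial F$. Following
\cite{FW}, define
\begin{equation}\label{e:bub}
A_Gu(x)=\avg_{y\in K}u\big(\pi_G(x)+b_G(x)y\big),\qquad
B_F^Ku=\sum_{G\subset F}(-1)^{\dim F-\dim G}\,\frac{b_F}{b_G}\,A_Gu .
\end{equation}
The sum includes $G=\emptyset$, with $\dim\emptyset=-1$, $\pi_\emptyset=0$ and $b_\emptyset=1$.

For $\emptyset\ne G\subsetneq F$ the polynomial $A_Gu$ vanishes where $b_G=0$, so it is divisible by $b_G$. Hence $B_F^Ku$
is a polynomial of degree at most $p$ in $(\lambda_i)_{i\in F}$. It equals $u$ on $F$. It vanishes where $\lambda_i=0$ for
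some $i\in F$, because the terms $G$ and $G\cup\{i\}$ cancel there. In particular, it is continuous on $\Omega$ and
vanishes on every face that does not contain $F$.

\subsection{Proof of Theorem~\ref{t:conf}}

For the cost of \eqref{e:slice}, let $F^*$ have vertices $i_0,\dots,i_n$. On the face spanned by $F$ and $v_{i_0}$,
\[
Q_Fw=n!\,\lambda_{i_0}^{-n}\,I_{i_0i_1}\cdots I_{i_0i_n}Z_Fw .
\]
On each element of the star, $Q_Fw$ is a simplicial pull-back of this polynomial. Proposition~\ref{p:calc} and
Lemma~\ref{l:E} now give the operation count for all $F$.

Each $Q_F$ is bounded from \eqref{e:loc} to $H^1_0(\Omega)$. On $T_F$ this follows from Lemma~\ref{l:E}(a), or from
Jensen's inequality in the case \eqref{e:slice}. On the other elements of the star, $Q_Fw$ is an affine copy of its
restriction to $T_F$. Finite overlap gives {\bf ASM1}.

To verify {\bf ASM2}, put
\[
\|u\|_{(l)}^2=\sum_T\Big(\|\nabla u\|_{0,T}^2+\sum_{G\subset T,\ \dim G<l}\|u/(h_Tb_G)\|_{0,T}^2\Big),
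\]
again including $G=\emptyset$. Given $v\in V$, let $v_1\in V_1$ be its Scott-Zhang interpolant \cite{SZ}, and let
$u^0=v-v_1$. Then $\|\nabla v_1\|_0+\|u^0\|_{(0)}\lsim\|\nabla v\|_0$.

Suppose that $u^l\in V$ vanishes on all faces of dimension less than $l$, where $l\le d-1$. For an $l$-face $F$ put
$u_F=B_F^{T_F}u^l$ if $F\not\subset\partial\Omega$, and $u_F=0$ otherwise. Since $T_F$ has least degree in the star,
$u_F\in V$. The function $u^{l+1}=u^l-\sum_{\dim F=l}u_F$ vanishes on all $l$-faces. We claim that
\begin{equation}\label{e:step}
\sum_{\dim F=l}\|\nabla u_F\|_0^2+\|u^{l+1}\|_{(l+1)}^2\lsim\|u^l\|_{(l)}^2 .
\end{equation}

Write $u=u^l$, and scale so that the elements of $\Omega_F$ have size comparable to one. Let $x\in\Omega_F$ and $G\subset F$.
The set $\pi_G(x)+b_G(x)\Omega_F$ is a homothetic copy of the star. It is contained in $\Omega_F$ and contains $x$, and
$b_G\le b_G(x)$ on it. Hence
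\[
|\nabla A_Gu|\lsim\cM(\nabla u),\qquad|A_Gu|/b_G\lsim\cM(u/b_G).
\]
Since $b_F\le b_G$, we also have $|\nabla(b_F/b_G)|\lsim1/b_G$. Therefore
\[
|\nabla u_F|\lsim\Phi_F:=\cM(\nabla u)+\sum_{G\subsetneq F}\cM(u/b_G),
\]
which bounds the first sum in \eqref{e:step}.

Next consider the copy $\pi_F(x)+b_F(x)\Omega_F$. By the Riesz potential form of Poincar\'e's inequality, $u(x)$ differs
from its mean over the simplex of this copy containing $x$ by $\cO(b_F\cM(\nabla u)(x))$. The same bound holds for the
difference of the means over two simplices of the copy that share a facet. Chaining gives
$|u-A_Fu|\lsim b_F\cM(\nabla u)$. If $F\subset\partial\Omega$, then $u$ vanishes on a facet of the copy, and the same
argument gives $|u|\lsim b_F\cM(\nabla u)$. In both cases
\[
|u-u_F|/b_F\lsim\Phi_F\quad\text{on }\Omega_F .
\]
If $F'\ne F$ is another $l$-face of an element $T\supset F$, pick $j\in F'\setminus F$. Then $\lambda_j\le b_F$ and $u_{F'}$
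vanishes on $F_j$. Hardy's inequality gives $\|u_{F'}/b_F\|_{0,T}\lsim\|\nabla u_{F'}\|_{0,T}$. We have thus bounded
$u^{l+1}/b_F$ for all $l$-faces $F$ of $T$. Smaller faces $G\subset F$ are covered by $b_F\le b_G$. This proves \eqref{e:step}.

Now put $w_F=u_F|_{T_F}$ for $\dim F\le d-1$. Then $Z_Fw_F=w_F$, and by Friedrichs' inequality the form \eqref{e:loc} of
$w_F$ is bounded by $\|\nabla u_F\|_0^2$. If $\dim F\le d-2$, then $Q_Fw_F=u_F$. If $F$ is a facet, then $Q_Fw_F$ agrees
with $u_F$ on all facets. The remainder
\[
v-v_1-\sum_{\dim F<d}Q_Fw_F
\]
therefore vanishes on all facets. Its restrictions $w_T$ satisfy $Q_Tw_T=w_T$, and they are bounded by {\bf ASM1} and
\eqref{e:step}. This proves {\bf ASM2}, and Proposition~\ref{p:asm} applies.\qed

\subsection{Proof of Theorem~\ref{t:dg}}

We apply Proposition~\ref{p:asm} to $V_\delta$. The auxiliary spaces are $V$ and the domains of the $E_{T,i}$, the latter
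with the forms $\gamma p^2h_T^{-1}\|g\|_{0,F_i}^2$. The cost follows from Proposition~\ref{p:calc} and Lemma~\ref{l:E}.
Condition {\bf ASM1} follows from Lemma~\ref{l:E}(b) and \eqref{e:dg}.

For {\bf ASM2}, we first find for $v\in V_\delta$ some $e\in V_\delta$ with
\begin{equation}\label{e:jump}
v-e\in V,\qquad\sum_Th_T^{-1}\|e\|_{0,\partial T}^2\lsim\sum_{\dim K=d-1}h_K^{-1}\|[v]\|_{0,K}^2 .
\end{equation}
Start from $v^0=v$. Suppose that $v^l$ is single-valued on all faces of dimension less than $l$, and zero on those
contained in $\partial\Omega$.

Let $l\le d-2$, let $F$ be an $l$-face, and let $K\supset F$ be a facet. The jump $[v^l]_K$ vanishes on $\partial F$, so
$j_K=B_F^K[v^l]_K$ is defined. By \eqref{e:bub}, $|j_K|\lsim\cM([v^l]_K)$ on $K$, with the maximal operator in dimension
$d-1$. On any other facet containing $F$, the function $j_K$ is an affine copy of $j_K|_K$. On the remaining facets it
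vanishes.

For each $T\supset F$ choose a chain of facets $K\supset F$ leading from $T$ to $T_F$, or to the exterior if
$F\subset\partial\Omega$. Subtract from $v^l|_T$ the signed sum of the $j_K$ along this chain. The result is single-valued
on $F$, and zero there if $F\subset\partial\Omega$. It is unchanged on all other faces of dimension at most $l$. Doing this
for all $l$-faces defines $v^{l+1}$.

For $l=d-1$, the jump on each facet $K$ vanishes on $\partial K$. We remove it by the lifting \eqref{e:E} on one adjacent
element, with $J$ the vertex set of $K$. At each of the $d$ steps the correction satisfies the bound in \eqref{e:jump} with
$v^l$ on the right. Hence the jumps grow by at most a constant factor per step, and the sum $e$ of the corrections
satisfies \eqref{e:jump}.

Finally, on each $T$ put $e^0=e|_T$, $g_{T,i}=e^i|_{F_i}$ and $e^{i+1}=e^i-E_{T,i}g_{T,i}$ for $i=0,\dots,d$. Then
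$e^{d+1}$ vanishes on $\partial T$, and $\|g_{T,i}\|_{0,F_i}\lsim\|e\|_{0,\partial T}$ by Lemma~\ref{l:E}(b). Hence
$v_c=v-\sum_{T,i}E_{T,i}g_{T,i}$ lies in $V$. By Lemma~\ref{l:E}(b) and \eqref{e:jump},
\[
\|\nabla v_c\|_0^2+\sum_{T,i}\gamma p^2h_T^{-1}\|g_{T,i}\|_{0,F_i}^2\lsim\|v\|_{DG}^2 .
\]
This is {\bf ASM2}.\qed

\end{document}
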